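\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\X{{\mathcal X}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\SF{{\mathcal{SF}}}
\def\CP{{\mathcal{CP}}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Flat, strongly flat and condition $(P)$ covers\\ of acts over monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey and Renshaw carried Enochs' notion of cover over to acts over monoids and gave sufficient conditions for covers to exist. We settle the existence problem for three classes of acts. We prove that every act over every monoid has a flat cover, which is the flat cover conjecture for acts, and we give a sharp bound on the size of the cover. We show that all acts over a monoid $S$ have strongly flat covers if and only if the indecomposable strongly flat $S$-acts are bounded in size, and that this happens if and only if there is no faithful functor to $S$ from the category of non-empty finite ordinals and strictly increasing maps. Finally, we prove that all acts over all monoids have condition $(P)$ covers if and only if there is a proper class of weakly compact cardinals.
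\end{abstract}

\section{Introduction and Preliminaries}

In what follows $S$ is a monoid and $\nu=\max\{|S|,\aleph_0\}$. Acts are non-empty, and are right $S$-acts unless we say otherwise. We work in ZFC. Our references are \cite{kilp} for acts and \cite{jech,kanamori} for set theory.

Bican, El Bashir and Enochs \cite{bee} proved that every module has a flat cover. For acts, flatness splits into several notions, among them the classes $\SF\subseteq\CP\subseteq\F$ of strongly flat acts, acts satisfying condition $(P)$, and flat acts. Bailey and Renshaw \cite{br14} showed that for each of these classes all acts have covers provided that the indecomposable members of the class are bounded in size. They also showed that such a bound need not exist. Kruml \cite{kruml} had used cosimplicial objects to give a necessary condition for the existence of strongly flat covers in a variety, and had found a monoid over which they can fail to exist. In \cite{br16} Bailey and Renshaw translated this example into the language of acts and asked for a characterisation of the monoids over which all acts have $\SF$-covers. More recently Cox \cite{cox} proved that all acts have $\F$-covers if $S$ is right reversible and the flat acts are closed under stable Rees extensions, and also if the principal right ideals of $S$ form a chain. He records both the general flat cover conjecture and the question from \cite{br16} as open.

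We resolve these two problems and the corresponding one for $\CP$. The three answers are quite different.
\begin{enumerate}
\item $\F$-covers always exist (Theorem~\ref{flat-cover}).
\item For $\SF$-covers, the sufficient condition of \cite{br14} is also necessary. It can be tested on a single act, and it is equivalent to an algebraic condition on $S$ (Theorem~\ref{sf-cover}).
\item $\CP$-covers always exist if and only if there is a proper class of weakly compact cardinals (Theorem~\ref{cp-cover}).
\end{enumerate}
Section 2 determines when the indecomposable strongly flat acts are bounded in size. In Section 3 we show that flat acts have many small flat quotients. These results are applied to flat and strongly flat covers in Section 4, and Section 5 deals with condition $(P)$.

\bigskip

An act $X$ is \emph{flat} if the functor $X\otimes_S-$ takes monomorphisms of left acts to injections. It satisfies \emph{condition $(P)$} if $xs=x's'$ implies that $x=zu$, $x'=zu'$ and $us=u's'$ for some $z\in X$ and $u,u'\in S$. It satisfies \emph{condition $(E)$} if $xs=xs'$ implies that $x=zu$ and $us=us'$ for some $z\in X$ and $u\in S$. It is \emph{strongly flat} if it satisfies both conditions \cite{stenstrom}, and \emph{locally cyclic} if any two of its elements lie in a cyclic subact.

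Let $\X$ be a class of acts closed under isomorphisms. An \emph{$\X$-precover} of an act $A$ is an $S$-map $g:Q\to A$, with $Q\in\X$, through which every $S$-map from a member of $\X$ to $A$ factors. It is an \emph{$\X$-cover} if in addition every endomorphism $f$ of $Q$ with $gf=g$ is an automorphism. All covers in this paper are of this kind. We need the following from \cite{br14}.

\begin{theorem}[{\cite[Theorem 4.11]{br14}}]\label{precover-cover}
Let $S$ be a monoid and let $\X$ be a class of acts closed under isomorphisms and directed colimits. Every act that has an $\X$-precover has an $\X$-cover.
\end{theorem}

\begin{lemma}[{\cite[Sections 2 and 5, and Corollary 4.14]{br14}}]\label{known}
Let $S$ be a monoid.
\begin{enumerate}
\item The classes $\SF$ and $\CP$ are closed under directed colimits.
\item A strongly flat act is indecomposable if and only if it is locally cyclic.
\item If the indecomposable strongly flat acts are bounded in size, then every act has an $\SF$-cover.
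\end{enumerate}
\end{lemma}

\section{Directed Colimits and Large Strongly Flat Acts}

Let $\Delta$ be the category with objects $[n]=\{0,\ldots,n\}$, $n\ge0$, whose arrows are the strictly increasing maps. A \emph{cosimplicial system} in $S$ is a functor $D$ from $\Delta$ to $S$. In other words, it assigns to each arrow $\iota$ an element $D(\iota)\in S$, so that identities go to $1$ and $D(\iota\circ\tau)=D(\iota)D(\tau)$. By the usual presentation of $\Delta$, this is the same as a family of elements $d_{n,i}\in S$ $(n\ge1,\ 0\le i\le n)$ such that
\begin{equation}\label{faces}
d_{n+1,j}\,d_{n,i}=d_{n+1,i}\,d_{n,j-1}\qquad(0\le i<j\le n+1).
\end{equation}
Here $d_{n,i}$ is the value of $D$ at the map $[n-1]\to[n]$ that omits $i$. The system is \emph{faithful} if $D(\iota)\ne D(\tau)$ for all distinct $\iota,\tau:[m]\to[n]$. By composing with arrows $[0]\to[m]$ we see that it is enough to check this for $m=0$.

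Let $G\subseteq F$ be non-empty finite sets of ordinals with $|G|=m+1$ and $|F|=n+1$. We write $\iota_{F,G}:[m]\to[n]$ for the arrow that lists the positions of the members of $G$ in the increasing enumeration of $F$. Then $\iota_{F,G}\circ\iota_{G,H}=\iota_{F,H}$, and each arrow with codomain $[n]$ equals $\iota_{F,G}$ for exactly one $G\subseteq F$.

The construction in the next proof is Kruml's \cite{kruml}; see also \cite[Section 3]{br16}.

\begin{proposition}\label{large}
Let $S$ be a monoid that has a faithful cosimplicial system $D$. Then there are indecomposable strongly flat acts of arbitrarily large cardinality.
\end{proposition}

\begin{proof}
Let $\theta$ be an infinite cardinal. For each non-empty finite $F\subseteq\theta$ let $X_F=S$, and for $G\subseteq F$ map $X_G$ to $X_F$ by $s\mapsto D(\iota_{F,G})s$. This is a direct system with a directed index set. Its colimit $X$ is strongly flat and locally cyclic, and hence indecomposable. Let $x_\alpha\in X$ be the image of $1\in X_{\{\alpha\}}$. If $x_\alpha=x_\beta$ then $D(\iota_{F,\{\alpha\}})=D(\iota_{F,\{\beta\}})$ for some $F$ containing $\alpha$ and $\beta$, and so $\alpha=\beta$. Hence $|X|\ge\theta$.
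\end{proof}

For the converse we use the method of Morley \cite{morley}. A related consequence of that method is that every large finitely accessible category receives a faithful functor from the category of linear orders \cite[3.4.1]{makkai}. We need a functor with values in $S$ itself, and the next lemma is what provides it.

\begin{lemma}\label{coherent}
Let $S$ be a monoid, let $X$ be an indecomposable strongly flat act and let $x_\alpha\in X$ for $\alpha<\theta$. There are elements $z_F\in X$ and $e_{F,G}\in S$, for non-empty finite sets $G\subseteq F\subseteq\theta$, such that
$$
z_{\{\alpha\}}=x_\alpha,\qquad z_Fe_{F,G}=z_G,\qquad e_{F,F}=1,\qquad e_{F,G}\,e_{G,H}=e_{F,H}.
$$
\end{lemma}

\begin{proof}
We use induction on $|F|$, the choice for singletons being prescribed. Let $|F|\ge2$. Since $X$ is locally cyclic, there are $z\in X$ and $s_G\in S$ with $zs_G=z_G$ for all non-empty $G\subsetneq F$. For $H\subseteq G\subsetneq F$ we then have $zs_Ge_{G,H}=z_H=zs_H$. Applying condition $(E)$ to these finitely many equations in turn, we obtain $z_F\in X$ and $u\in S$ such that $z=z_Fu$ and $us_Ge_{G,H}=us_H$ for all such $G$ and $H$. Put $e_{F,G}=us_G$ for $G\subsetneq F$, and $e_{F,F}=1$.
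\end{proof}

Recall that $\beth_0=\aleph_0$, that $\beth_{\xi+1}=2^{\beth_\xi}$, and that suprema are taken at limits. We use the Erd\H os--Rado theorem \cite[Section 7]{kanamori} in the following form. If $|Y|>\beth_{\xi+n}$ and the $(n+1)$-element subsets of $Y$ are coloured with at most $\beth_\xi$ colours, then the colouring is constant on the $(n+1)$-element subsets of some $Y'\subseteq Y$ with $|Y'|>\beth_\xi$.

\begin{proposition}\label{extract}
Let $S$ be a monoid that has an indecomposable strongly flat act $X$ with $|X|\ge\beth_{\nu^+}$. Then $S$ has a faithful cosimplicial system.
\end{proposition}

\begin{proof}
Let $\theta=\beth_{\nu^+}$, choose distinct $x_\alpha\in X$ for $\alpha<\theta$, and take $z_F$ and $e_{F,G}$ from Lemma~\ref{coherent}. If $|F|=n+1$, let the colour $c(F)$ be the function $\iota_{F,G}\mapsto e_{F,G}$, defined on the finite set of arrows with codomain $[n]$. There are at most $\nu$ colours. We choose colours $c_0,c_1,\ldots$ so that the following holds for each $n$.
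\begin{itemize}
\item[$(H_n)$] For every $\xi<\nu^+$ there is $Y\subseteq\theta$ with $|Y|\ge\beth_\xi$ such that $c(F)=c_m$ whenever $F\subseteq Y$, $|F|=m+1$ and $0\le m<n$.
\end{itemize}
The statement $(H_0)$ is trivial. Suppose that $c_0,\ldots,c_{n-1}$ satisfy $(H_n)$. For each $\xi$ with $\nu\le\xi<\nu^+$, take a set given by $(H_n)$ for $\xi+\omega$. By the Erd\H os--Rado theorem it has a subset of size at least $\beth_\xi$ whose $(n+1)$-element subsets all have the same colour. As $\nu^+$ is regular, one colour $c_n$ occurs for cofinally many $\xi$. This gives $(H_{n+1})$.

For an arrow $\iota$ with codomain $[n]$, put $D(\iota)=c_n(\iota)$. By $(H_{n+1})$ there is a set $F$ of size $n+1$ such that $D(\iota_{G,H})=e_{G,H}$ for all non-empty $H\subseteq G\subseteq F$. Every composable pair of arrows ending at $[n]$ has the form $\iota_{F,G},\iota_{G,H}$, so $D$ is a functor by Lemma~\ref{coherent}. Moreover $z_FD(\iota_{F,\{\alpha\}})=x_\alpha$ for $\alpha\in F$. Thus $D$ takes distinct values on the arrows $[0]\to[n]$, and so it is faithful.
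\end{proof}

\section{Flatness and Epimorphisms}

Let $\M$ be a set of pairs $(B',B)$, where $B$ is a left $S$-act and $B'$ is a subact of $B$. We say that $X$ is \emph{$\M$-flat} if $X\otimes B'\to X\otimes B$ is injective for every $(B',B)\in\M$, and we write $\F_\M$ for the class of such acts. This class contains $S$. It is closed under coproducts and directed colimits, since $-\otimes B$ preserves colimits and these two kinds of colimit preserve injections of sets. We call $\M$ \emph{small} if $|\M|\le\nu$ and $|B|\le\nu$ for every $(B',B)\in\M$. The first lemma is a standard reduction.

\begin{lemma}\label{small}
Let $S$ be a monoid. There is a small set $\M$ such that $\F=\F_\M$.
\end{lemma}

\begin{proof}
Let $\M$ consist of the pairs $(Sb\cup Sb',B)$, where $B$ runs through representatives of the isomorphism classes of finitely presented left acts and $b,b'\in B$. Then $\M$ is small and $\F\subseteq\F_\M$.

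Let $X$ be $\M$-flat, let $C'\subseteq C$ be left acts, and suppose that $x\otimes c=x'\otimes c'$ in $X\otimes C$ with $c,c'\in C'$. There are pairs $(x,c)=(x_0,c_0),\ldots,(x_n,c_n)=(x',c')$ and elements $s_i\in S$ such that, for each $i<n$, either
$$
x_i=x_{i+1}s_i\ \text{ and }\ c_{i+1}=s_ic_i,\qquad\text{or}\qquad x_{i+1}=x_is_i\ \text{ and }\ c_i=s_ic_{i+1}.
$$
Let $B$ have generators $b_0,\ldots,b_n$ and, for each $i<n$, the corresponding relation $b_{i+1}=s_ib_i$ or $b_i=s_ib_{i+1}$. Then $x\otimes b_0=x'\otimes b_n$ in $X\otimes B$, and hence in $X\otimes(Sb_0\cup Sb_n)$. The map $B\to C$ given by $b_i\mapsto c_i$ carries $Sb_0\cup Sb_n$ into $C'$. So $x\otimes c=x'\otimes c'$ in $X\otimes C'$.
\end{proof}

The key observation is that flatness passes to every quotient that respects a suitable family of Skolem functions, and that these functions can be taken to be \emph{unary}.

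Let $X$ be $\M$-flat and let $*$ be a new symbol. For each $m=(B',B)\in\M$ we regard $X\otimes B'$ as a subset of $X\otimes B$, and for each $b\in B$ we choose functions
$$
\sigma_{m,b}:X\to X\qquad\text{and}\qquad \ell_{m,b}:X\to B'\cup\{*\}
$$
as follows. If $x\otimes b\in X\otimes B'$, we choose $\sigma_{m,b}(x)\in X$ and $\ell_{m,b}(x)\in B'$ so that
$$
x\otimes b=\sigma_{m,b}(x)\otimes\ell_{m,b}(x).
$$
Otherwise we put $\sigma_{m,b}(x)=x$ and $\ell_{m,b}(x)=*$. These functions need not be $S$-maps. We call a congruence $\rho$ on $X$ \emph{compatible} if $x\mathrel\rho y$ implies that $\sigma_{m,b}(x)\mathrel\rho\sigma_{m,b}(y)$ and $\ell_{m,b}(x)=\ell_{m,b}(y)$ for all $m$ and $b$.

\begin{lemma}\label{compatible}
Let $S$ be a monoid, let $X$ be $\M$-flat and let $\rho$ be a compatible congruence on $X$. Then $X/\rho$ is $\M$-flat.
\end{lemma}

\begin{proof}
Fix $m=(B',B)\in\M$. Let $Z=X/\rho$, let $\pi:X\to Z$ be the natural map, and consider $\pi\otimes1:X\otimes B'\to Z\otimes B'$. Define $\phi:X\times B\to(Z\otimes B')\mathbin{\dot\cup}\{*\}$ by
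$$
\phi(x,b)=\begin{cases}(\pi\otimes1)(x\otimes b)&\text{if }x\otimes b\in X\otimes B',\\ *&\text{otherwise.}\end{cases}
$$
This is well defined because $X\otimes B'\to X\otimes B$ is injective. It depends only on the element $x\otimes b$ of $X\otimes B$, so $\phi(xs,b)=\phi(x,sb)$.

Suppose that $x\mathrel\rho y$, so that $\ell_{m,b}(x)=\ell_{m,b}(y)$. If this common value is $*$, then $\phi(x,b)=*=\phi(y,b)$. If not, then
$$
\phi(x,b)=\pi(\sigma_{m,b}(x))\otimes\ell_{m,b}(x)=\pi(\sigma_{m,b}(y))\otimes\ell_{m,b}(y)=\phi(y,b).
$$
Hence $\phi$ induces a map $Z\otimes B\to(Z\otimes B')\mathbin{\dot\cup}\{*\}$. For $b\in B'$ this map sends $\pi(x)\otimes b\in Z\otimes B$ to $\pi(x)\otimes b\in Z\otimes B'$. Its composite with $Z\otimes B'\to Z\otimes B$ is therefore the inclusion of $Z\otimes B'$, and so $Z\otimes B'\to Z\otimes B$ is injective.
\end{proof}

Because the functions are unary, the Myhill--Nerode construction from automata theory now yields a compatible congruence with few classes.

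\begin{proposition}\label{quotient}
Let $S$ be a monoid, let $\M$ be small, let $X$ be $\M$-flat and let $h:X\to A$ be an $S$-map. There is a congruence $\rho\subseteq\ker h$ such that $X/\rho$ is $\M$-flat and $|X/\rho|\le\max\{|A|,2\}^\nu$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the monoid of transformations of the set $X$ generated by the maps $x\mapsto xs$ $(s\in S)$ and all the $\sigma_{m,b}$. Then $|\Omega|\le\nu$. Put $x\mathrel\rho y$ if and only if
$$
h(w(x))=h(w(y))\quad\text{and}\quad\ell_{m,b}(w(x))=\ell_{m,b}(w(y))\qquad\text{for all }w\in\Omega\text{ and all }m,b.
$$
This equivalence relation is preserved by every member of $\Omega$. It is therefore a congruence, and on taking $w=1$ we see that it is compatible and contained in $\ker h$. By Lemma~\ref{compatible}, $X/\rho$ is $\M$-flat. The class of $x$ is determined by at most $\nu$ values in $A$ and at most $\nu$ values in sets of size at most $\nu$. So there are at most $|A|^\nu\cdot\nu^\nu=\max\{|A|,2\}^\nu$ classes.
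\end{proof}

\section{Flat and Strongly Flat Covers}

We are ready to prove the flat cover conjecture for acts. The passage from small quotients to precovers is the solution set argument of \cite{bee} and \cite[Section 4]{br14}.

\begin{theorem}\label{flat-cover}
Let $S$ be any monoid. Every $S$-act $A$ has an $\F$-cover, and its cardinality is at most $\max\{|A|,2\}^\nu$. The same holds with $\F_\M$ in place of $\F$, for every small set $\M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{small} it is enough to treat $\F_\M$. Put $\mu=\max\{|A|,2\}^\nu$. Let $h_i:X_i\to A$ $(i\in I)$ be a set of representatives, up to isomorphism over $A$, of the $S$-maps to $A$ from $\M$-flat acts of size at most $\mu$. The set $I$ is non-empty because $S$ is such an act. Let $X$ be the coproduct of the $X_i$ and let $h:X\to A$ be the induced map. By Proposition~\ref{quotient}, every map from an $\M$-flat act to $A$ factors through some $h_i$. Hence $h$ is an $\F_\M$-precover.

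Applying Proposition~\ref{quotient} to $h$ itself gives an $\F_\M$-precover $Q\to A$ with $|Q|\le\mu$. By Theorem~\ref{precover-cover} there is an $\F_\M$-cover $C\to A$. There are maps $C\to Q\to C$ over $A$, and their composite is an automorphism. So $|C|\le\mu$.
\end{proof}

\begin{corollary}
Let $S$ be any monoid. Every $S$-act has a cover with respect to each of the classes of weakly flat, principally weakly flat and torsion free acts.
\end{corollary}

\begin{proof}
Take $\M$ to consist, respectively, of the pairs $(Ss\cup St,S)$, the pairs $(Ss,S)$, and the pairs $(Ss,S)$ with $s$ right cancellable.
\end{proof}

The bound in Theorem~\ref{flat-cover} is attained for all infinite cardinals $\nu\le|A|$.

\begin{example}
Let $\nu\le\lambda$ be infinite cardinals, let $S$ be the free commutative monoid on $\{e_i:i<\nu\}$ and let $G$ be its group of fractions. As a directed union of copies of $S$, the act $G$ is flat. Let $A$ be the set of functions $a:S\to\lambda$ that are zero at all but finitely many points, with action $(as)(t)=a(st)$. Then $|A|=\lambda$.

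Let $\phi:G\to\lambda$ be zero outside $\{e_i^{-1}:i<\nu\}$. Each set $gS$ contains only finitely many of the $e_i^{-1}$, so $h_\phi(g)(t)=\phi(gt)$ defines an $S$-map $h_\phi:G\to A$. This gives $\lambda^\nu$ distinct maps, all of which lift to any $\F$-precover $Q\to A$. Tensoring $Q$ with the monomorphism $t\mapsto ts$ of left acts shows that $xs=ys$ implies $x=y$ in $Q$. Hence an $S$-map $G\to Q$ is determined by its value at $1$, and $|Q|\ge\lambda^\nu$.
\end{example}

We turn to strongly flat covers. Let $\Xi_S$ be the set of right congruences on $S$, made into an act by
$$
\rho\cdot s=\{(u,v)\in S\times S:(su,sv)\in\rho\}.
$$
For every act $X$, the rule $\ann(x)=\{(u,v):xu=xv\}$ defines an $S$-map $\ann:X\to\Xi_S$. In topos theory $\Xi_S$ is known as the local state classifier \cite{hora}.

\begin{lemma}\label{classifier}
Let $S$ be a monoid, let $X$ be locally cyclic and let $Q$ satisfy condition $(E)$. If $f:X\to Q$ and $g:Q\to\Xi_S$ are $S$-maps with $gf=\ann$, then $f$ is injective.
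\end{lemma}

\begin{proof}
Suppose that $f(x)=f(y)$, and write $x=zu$ and $y=zv$. Then $f(z)u=f(z)v$, so there are $q\in Q$ and $s\in S$ with $f(z)=qs$ and $su=sv$. As $g(q)$ is reflexive, $(u,v)\in g(q)\cdot s=gf(z)=\ann(z)$. Hence $x=y$.
\end{proof}

The following theorem answers the question of \cite{br16}. The implication $(3)\Rightarrow(1)$ is due to Bailey and Renshaw, and the necessity of (5) is close in spirit to Kruml's criterion.

\begin{theorem}\label{sf-cover}
Let $S$ be a monoid. The following are equivalent.
\begin{enumerate}
\item Every $S$-act has an $\SF$-cover.
\item The act $\Xi_S$ has an $\SF$-precover.
\item The indecomposable strongly flat $S$-acts are bounded in size.
\item Every indecomposable strongly flat $S$-act has cardinality less than $\beth_{\nu^+}$.
\item $S$ has no faithful cosimplicial system.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If $Q\to\Xi_S$ is an $\SF$-precover, then every indecomposable strongly flat act embeds in $Q$ by Lemmas~\ref{known}(2) and~\ref{classifier}. So (2) implies (3), and (3) implies (1) by Lemma~\ref{known}(3). Finally, (3) implies (5) by Proposition~\ref{large}, (5) implies (4) by Proposition~\ref{extract}, and (4) implies (3) trivially.
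\end{proof}

By (5), the class of monoids over which all acts have $\SF$-covers is closed under submonoids. By (3) and \cite[Example 5.13]{br14}, it does not contain the full transformation monoid on $\mathbb N$. Nor does it contain all commutative monoids.

\begin{example}
Let $S$ be the commutative monoid with zero generated by the symbols $d_{n,i}$, subject to (\ref{faces}) and to $d_{n,i}d_{n,j}=0$ for all $n,i,j$. It is countable, and $s^2=0$ for every $s\ne1$. A monomial $d_{n,i_n}d_{n-1,i_{n-1}}\cdots d_{1,i_1}$ determines an arrow $[0]\to[n]$ by composition. The relations involving $0$ never apply to such a monomial, and (\ref{faces}) turns it into another monomial of this form that determines the same arrow. So the $d_{n,i}$ form a faithful cosimplicial system, and $\Xi_S$ has no $\SF$-precover.
\end{example}

\section{Condition $(P)$ Covers}

An uncountable cardinal $\kappa$ is \emph{weakly compact} if every colouring of the two-element subsets of $\kappa$ with two colours is constant on the two-element subsets of some set of size $\kappa$. The logic $L_{\kappa,\omega}$ extends first-order logic by allowing conjunctions and disjunctions of fewer than $\kappa$ formulas. We use two standard facts \cite[Lemma 9.9 and Theorem 17.13]{jech}. A weakly compact cardinal $\kappa$ is inaccessible. Also, a set of at most $\kappa$ sentences of $L_{\kappa,\omega}$ has a model if each of its subsets of size less than $\kappa$ does.

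Condition $(P)$ is an amalgamation property, and using compactness to amalgamate is a familiar idea in model theory; see \cite{baldwin} for example.

\begin{proposition}\label{compact}
Let $S$ be a monoid, let $A$ be an $S$-act and let $\kappa$ be a weakly compact cardinal greater than $|S|$ and $|A|$. Then $A$ has a $\CP$-cover.
\end{proposition}

\begin{proof}
Take a language with a unary function symbol for each $s\in S$ and a unary predicate for each $a\in A$. Regard an $S$-map $h:X\to A$ as a structure on $X$ in which the predicates are the fibres of $h$. Those with $X\in\CP$ are exactly the models of a single sentence $\Phi$ of $L_{\kappa,\omega}$. Since $\kappa$ is inaccessible, there are only $\kappa$ formulas $\varphi(v)$ of $L_{\kappa,\omega}$, up to renaming bound variables. For an element $x$ of a model of $\Phi$, let $\tp(x)$ be the set of these formulas that $x$ satisfies. Let $Q$ be the set of all $\tp(x)$, taken over all models of $\Phi$.

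The set $\tp(x)$ determines both $h(x)$ and $\tp(xs)$. So $Q$ is an act under $\tp(x)s=\tp(xs)$, and $g(\tp(x))=h(x)$ defines an $S$-map $g:Q\to A$. Every $h:X\to A$ with $X\in\CP$ factors as $g\circ\tp$. By Theorem~\ref{precover-cover} it remains to prove that $Q\in\CP$.

Suppose that $ps=p's'$ in $Q$, where $p=\tp(x)$ and $p'=\tp(x')$ for elements of models $X$ and $X'$. Add constants $c,c'$ to the language and let
$$
\Sigma=\{\Phi,\ cs=c's'\}\cup\{\varphi(c):\varphi\in p\}\cup\{\varphi(c'):\varphi\in p'\}.
$$
If $\Gamma\subseteq p'$ and $|\Gamma|<\kappa$, then the formula $\exists w\,\big(ws'=v\wedge\bigwedge_{\varphi\in\Gamma}\varphi(w)\big)$ belongs to $\tp(x's')=\tp(xs)$. So some $y\in X$ satisfies $\Gamma$ and $ys'=xs$. It follows that every subset of $\Sigma$ of size less than $\kappa$ has a model. Hence $\Sigma$ has a model $Z$, and in $Z$ we have $\tp(c)=p$ and $\tp(c')=p'$. Condition $(P)$ in $Z$ gives $c=zu$ and $c'=zu'$ with $us=u's'$. Then $p=\tp(z)u$ and $p'=\tp(z)u'$, as required.
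\end{proof}

We now construct a single countable monoid for which the large cardinals are necessary. For a non-empty set $Y$, let $T(Y)$ be the algebra of terms in one binary operation $\cdot$, freely generated by $Y$. Put $T=T(\{v_0,v_1,\ldots\})$. Let $X(Y)$ be the set of homomorphisms $x:T\to T(Y)$ for which the sequence $x(v_0),x(v_1),\ldots$ is eventually constant. For $t_0,\ldots,t_n\in T(Y)$, write $\langle t_0,\ldots,t_n\rangle$ for the member of $X(Y)$ that sends $v_i$ to $t_{\min\{i,n\}}$. Let
$$
S_0=X(\{v_0,v_1,\ldots\})\cup\{1_T\}.
$$
This is a countable monoid under $st=s\circ t$, and $X(Y)$ is an $S_0$-act under $xs=x\circ s$. Note that $x\langle t_0,\ldots,t_n\rangle=\langle x(t_0),\ldots,x(t_n)\rangle$ for $t_i\in T$ and for $x$ in $X(Y)$ or $S_0$.

\begin{lemma}\label{XY}
The $S_0$-act $X(Y)$ satisfies condition $(P)$.
\end{lemma}

\begin{proof}
Suppose that $xs=x's'$. The images of $x$ and $x'$ lie in $T(\{y_0,\ldots,y_n\})$ for some distinct $y_0,\ldots,y_n\in Y$. The homomorphism $z=\langle y_0,\ldots,y_n\rangle$ maps $T_n=T(\{v_0,\ldots,v_n\})$ isomorphically onto this subalgebra. So $x=zu$ and $x'=zu'$ for some $u,u'\in S_0$ with images in $T_n$. Since $zus=zu's'$ and $z$ is injective on $T_n$, we have $us=u's'$.
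\end{proof}

Fix an infinite cardinal $\lambda$. For each cardinal $\theta>\lambda$, let $M_\theta$ be the set $V_\theta$ of the cumulative hierarchy, equipped with the relation $\in$, a constant $\bar\alpha$ naming each ordinal $\alpha\le\lambda$, and the operation
$$
a\cdot b=\begin{cases}a(b)&\text{if $a$ is a function whose domain contains $b$,}\\0&\text{otherwise.}\end{cases}
$$
For $x\in X(V_\theta)$, evaluating the terms $x(v_n)$ in $M_\theta$ assigns a value to each variable $v_n$. Let $h_\theta(x)$ be the set of first-order formulas that are true in $M_\theta$ under this assignment. Let $A_\lambda$ be the set of all $h_\theta(x)$, as $\theta$ and $x$ vary, so that $|A_\lambda|\le2^\lambda$. For $t_1,\ldots,t_n\in T$ and $s\in S_0$ we have
$$
\varphi(t_1,\ldots,t_n)\in h_\theta(xs)\iff\varphi(s(t_1),\ldots,s(t_n))\in h_\theta(x).
$$
Hence $A_\lambda$ is an $S_0$-act in such a way that each $h_\theta:X(V_\theta)\to A_\lambda$ is an $S_0$-map.

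The next proof adapts the classical argument that finds a large cardinal at the first ordinal to acquire a new element in an elementary extension.

\begin{proposition}\label{converse}
Let $\lambda$ be an infinite cardinal. If $A_\lambda$ has a $\CP$-precover, then there is a weakly compact cardinal greater than $\lambda$.
\end{proposition}

\begin{proof}
Let $g:Q\to A_\lambda$ be a $\CP$-precover and fix a cardinal $\theta>\max\{\lambda,|Q|\}$. By Lemma~\ref{XY} there is an $S_0$-map $f:X(V_\theta)\to Q$ with $gf=h_\theta$. For $a_0,\ldots,a_n\in V_\theta$, regarded as generators of $T(V_\theta)$, put $[a_0,\ldots,a_n]=f(\langle a_0,\ldots,a_n\rangle)$.

\smallskip
\emph{Step 1: extensions and copies.} We say that a formula \emph{holds in} $p\in Q$ if it belongs to $g(p)$. The formulas that hold in $p$ are those true under some assignment in some $M_{\theta'}$. In particular, ordinals are linearly ordered by $\in$ in $p$, and if $t\in\bar\alpha$ holds in $p$ then so does $t=\bar\beta$ for some $\beta<\alpha$.

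An \emph{extension} of $p$ is a pair $(q,u)\in Q\times S_0$ with $qu=p$. A formula $\varphi(t_1,\ldots,t_n)$ holds in $p$ if and only if $\varphi(u(t_1),\ldots,u(t_n))$ holds in $q$. When passing to an extension we shall therefore keep writing $t$ for $u(t)$. An extension of an extension is again an extension.

A sequence $(t_0,\ldots,t_n)$ of members of $T$ is a \emph{copy} of $(a_0,\ldots,a_n)$ in $p$ if $p\langle t_0,\ldots,t_n\rangle=[a_0,\ldots,a_n]$. A copy satisfies the same formulas in $p$ as the original does in $M_\theta$. Copies remain copies in extensions, and a subsequence of a copy is a copy of the corresponding subsequence. Condition $(P)$ in $Q$ gives two rules.
\begin{itemize}
\item[(R1)] Any two extensions of $p$ have a common extension, into which each term of $p$ is carried to the same term by both routes.
\item[(R2)] If $(t_0,\ldots,t_n)$ is a copy of $(a_0,\ldots,a_n)$ in $p$ and $a_{n+1},\ldots,a_m\in V_\theta$, then in some extension of $p$ it can be continued to a copy $(t_0,\ldots,t_m)$ of $(a_0,\ldots,a_m)$.
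\end{itemize}
Rule (R1) is just condition $(P)$. For (R2), apply condition $(P)$ to
$$
p\langle t_0,\ldots,t_n\rangle=[a_0,\ldots,a_m]\langle v_0,\ldots,v_n\rangle.
$$
We obtain $p=qu$ and $[a_0,\ldots,a_m]=qu'$, with $u(t_i)=u'(v_i)$ for $i\le n$. Then $(u'(v_0),\ldots,u'(v_m))$ is the required copy in the extension $(q,u)$. From now on a dotted letter $\dot a$ denotes a copy of $a$.

\smallskip
\emph{Step 2: the ordinal $\kappa$.} Call an ordinal $\alpha<\theta$ \emph{good} if, for every $p$, every copy $\dot\alpha$ in $p$ and every term $c$ such that $c\in\dot\alpha$ holds in $p$, there is an extension of $p$ in which $c=\dot\beta$ holds for some copy $\dot\beta$ of some $\beta<\alpha$. Call $\alpha$ \emph{rigid} if $t=t'$ holds in $p$ whenever $t$ and $t'$ are both copies of $\alpha$ in $p$.

Every $\alpha\le\lambda$ is good. Indeed $\dot\alpha=\bar\alpha$ holds, so $c\in\dot\alpha$ gives $c=\bar\beta$ for some $\beta<\alpha$. By (R2) some extension contains a copy $\dot\beta$, and there $\dot\beta=\bar\beta=c$.

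If $\alpha$ is good and all $\beta<\alpha$ are rigid, then $\alpha$ is rigid. Otherwise there are copies $t,t'$ of $\alpha$ in some $p$ such that $t'\in t$ holds. In an extension we have $t'=\dot\beta$ for some $\beta<\alpha$. By (R2), in a further extension there is a copy $(t',b)$ of $(\alpha,\beta)$, so that $b\in t'$ holds. Rigidity of $\beta$ gives $b=\dot\beta=t'$, which is absurd.

If $\alpha$ is rigid and $[\alpha]=[\beta]$, then $v_0$ and $v_1$ are both copies of $\alpha$ in $[\alpha,\beta]$, and so $\alpha=\beta$. As $|Q|<\theta$, some ordinal below $\theta$ is not rigid, and hence some ordinal below $\theta$ is not good. Let $\kappa$ be the least ordinal that is not good. Then $\lambda<\kappa<\theta$, and all ordinals below $\kappa$ are good and rigid.

Fix $p_0\in Q$, a copy $\dot\kappa$ in $p_0$ and a term $c$ that witness the failure of goodness. Thus $c\in\dot\kappa$ holds in $p_0$, and in no extension of $p_0$ is $c$ equal to a copy of an ordinal below $\kappa$. The following are true in every extension of $p_0$.
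\begin{itemize}
\item[(a)] Suppose that $(t_0,\ldots,t_n)$ is a copy of $(a_0,\ldots,a_n)$ and that $\dot\beta_1,\ldots,\dot\beta_m$ are, separately, copies of ordinals $\beta_1,\ldots,\beta_m<\kappa$. Then $(t_0,\ldots,t_n,\dot\beta_1,\ldots,\dot\beta_m)$ satisfies the same formulas as $(a_0,\ldots,a_n,\beta_1,\ldots,\beta_m)$.
\item[(b)] If $\dot\beta$ is a copy of $\beta<\kappa$, then $\dot\beta\in c$ holds.
\end{itemize}
For (a), use (R2) to continue $(t_0,\ldots,t_n)$ to a copy of the whole sequence, and then use the rigidity of the $\beta_i$. For (b), the alternatives are $c=\dot\beta$ and $c\in\dot\beta$. Since $\beta$ is good, both contradict the choice of $c$.

\smallskip
\emph{Step 3: $\kappa$ is a regular cardinal.} Otherwise there are $\gamma<\kappa$ and functions $C:\gamma\to\kappa$ and $W:\kappa\to\gamma$ with $\xi\le C(W(\xi))$ for all $\xi<\kappa$. These functions lie in $V_\theta$. By (R2), extend $p_0$ so that $(\dot\kappa,\dot C,\dot W,\dot\gamma)$ is a copy of $(\kappa,C,W,\gamma)$. As $c\in\dot\kappa$ holds, so do
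$$
\dot W\cdot c\in\dot\gamma\qquad\text{and}\qquad c\le\dot C\cdot(\dot W\cdot c).
$$
Since $\gamma$ is good, in a further extension $\dot W\cdot c=\dot\eta$ for some $\eta<\gamma$. Extend again so that there is a copy $\dot\beta$ of $\beta=C(\eta)$. By (a) we have $\dot C\cdot\dot\eta=\dot\beta$. Thus $c\le\dot\beta$, contrary to (b).

\smallskip
\emph{Step 4: $\kappa$ is weakly compact.} Take a colouring of the two-element subsets of $\kappa$ by $0$ and $1$. Encode it as a function $F$ from $\kappa$ to the set of functions $\kappa\to\{0,1\}$, where $F(\eta)(\xi)$ is the colour of $\{\eta,\xi\}$ if $\eta<\xi$ and is $0$ otherwise. Then $F\in V_\theta$. Let $p_1$ be an extension of $p_0$ in which $(\dot\kappa,\dot F)$ is a copy of $(\kappa,F)$.

For $\eta<\kappa$, choose an extension of $p_1$ that contains a copy $\dot\eta$. By (a) there is $\varepsilon(\eta)\in\{0,1\}$ such that
\begin{equation}\label{epsilon}
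(\dot F\cdot\dot\eta)\cdot c=\overline{\varepsilon(\eta)}
\end{equation}
holds there. By (R1) and the rigidity of $\eta$, equation (\ref{epsilon}) then holds for every copy of $\eta$ in every extension of $p_1$. This defines a function $\varepsilon:\kappa\to\{0,1\}$, which lies in $V_\theta$.

We claim that for each $\gamma<\kappa$ there is $\xi$ with $\gamma\le\xi<\kappa$ such that $F(\eta)(\xi)=\varepsilon(\eta)$ for all $\eta<\gamma$. If this fails for $\gamma$, there is a function $W:\kappa\setminus\gamma\to\gamma$ with $F(W(\xi))(\xi)\ne\varepsilon(W(\xi))$ for all $\xi\in\kappa\setminus\gamma$. Extend $p_1$ so that $(\dot\kappa,\dot F,\dot W,\dot\varepsilon,\dot\gamma)$ is a copy of $(\kappa,F,W,\varepsilon,\gamma)$. By (b) we have $\dot\gamma\in c\in\dot\kappa$, and so
$$
\dot W\cdot c\in\dot\gamma\qquad\text{and}\qquad(\dot F\cdot(\dot W\cdot c))\cdot c\ne\dot\varepsilon\cdot(\dot W\cdot c)
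$$
both hold. Since $\gamma$ is good, in a further extension $\dot W\cdot c=\dot\eta$ for some $\eta<\gamma$. Then $\dot\varepsilon\cdot\dot\eta=\overline{\varepsilon(\eta)}$ by (a), and the displayed inequality contradicts (\ref{epsilon}). This proves the claim.

By the claim and the regularity of $\kappa$, we can recursively choose an increasing sequence $(\xi_i)_{i<\kappa}$ in $\kappa$ such that $\{\xi_j,\xi_i\}$ has colour $\varepsilon(\xi_j)$ whenever $j<i$. The function $\varepsilon$ is constant on $\kappa$ of the $\xi_i$, and all pairs of these have the same colour. As $\kappa>\lambda$ is uncountable, it is weakly compact.
\end{proof}

\begin{theorem}\label{cp-cover}
The following are equivalent.
\begin{enumerate}
\item Every act over every monoid has a $\CP$-cover.
\item Every act over the countable monoid $S_0$ has a $\CP$-precover.
\item There is a proper class of weakly compact cardinals.
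\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition~\ref{converse}, applied to every infinite $\lambda$, shows that (2) implies (3). Proposition~\ref{compact} shows that (3) implies (1).
\end{proof}

If ZFC is consistent, then so is ZFC together with the statement that there is no inaccessible cardinal. This gives the following.

\begin{corollary}
If ZFC is consistent, then it does not prove that the $S_0$-act $A_{\aleph_0}$ has a $\CP$-cover. If ZFC is consistent with a proper class of weakly compact cardinals, then the statement that all acts over all monoids have $\CP$-covers is independent of ZFC.
\end{corollary}

When the weakly compact cardinals form a set, Theorem~\ref{cp-cover} shows that $\CP$-covers can fail to exist, but it does not say exactly for which monoids they fail. We leave that question open.

\end{document}
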